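\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\nn}{\mathbf{n}}

\title[Quantum unique ergodicity and quotients of $L$-functions]{Effective quantum unique ergodicity and Landau--Siegel zeros via quotients of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thorner proved an effective form of quantum unique ergodicity for Hecke--Maa{\ss} newforms outside a very small exceptional set, and showed that a Landau--Siegel zero would remove the exceptions. We give a short proof of this theorem, and of the log-free zero density estimate behind it, with better exponents. Working with the quotient $L(s)/L(s+h)$ eliminates the power sum method, the sieve weights, and the large sieve.
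\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

A Landau--Siegel zero is a real zero $\beta_\chi$ of the $L$-function of a primitive quadratic character $\chi\pmod q$ for which $(1-\beta_\chi)\log q$ is very small. By the Deuring--Heilbronn phenomenon, such a zero would push the other zeros of Dirichlet $L$-functions to the left. Thorner \cite{Thorner} extended this to automorphic $L$-functions of every degree, and applied it to the distribution of the mass of Maa{\ss} forms. The purpose of this paper is to simplify his proofs, together with those of the estimates on which they rest.

Let $\Gamma=\mathrm{SL}_2(\mathbb{Z})$, and equip $\Gamma\backslash\mathbb{H}$ with the measure $d\mu=y^{-2}dx\,dy$ and the positive Laplacian $\Delta$. Let $(u_k)_{k\geq1}$ be an orthonormal basis of Hecke--Maa{\ss} newforms, with nondecreasing eigenvalues $\lambda_k=\frac14+t_k^2$. We have $\lambda_1>3$, and $\lambda_k\asymp k$ by Weyl's law. The letter $\varphi$ denotes a member of this basis, with eigenvalue $\lambda_\varphi=\frac14+t_\varphi^2$, and $\mu_\varphi(\Psi)=\langle\Psi,|\varphi|^2\rangle$. Arithmetic quantum unique ergodicity, conjectured by Rudnick and Sarnak \cite{RS} and proved by Lindenstrauss \cite{Lindenstrauss} and Soundararajan \cite{SoundQUE}, says that $\mu_\varphi$ tends weakly to $\frac3\pi\mu$.

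By a \emph{test function} we mean a function $\Psi\in L^2(\Gamma\backslash\mathbb{H},\mu)$ with $\Delta\Psi\in L^2(\Gamma\backslash\mathbb{H},\mu)$. (The regularity of a test function is left unspecified in \cite{Thorner}, where it is needed in order to sum the spectral expansion.) Implied constants are effective throughout.

\begin{theorem}\label{thm:QUE}
Let $\Psi$ be a test function.
\begin{enumerate}
\item Let $\chi\pmod q$ be a primitive quadratic character, $A\geq1$, and $0<\lambda<A^{-1}$. Either $L(s,\chi)\neq0$ for $s\geq1-\lambda/\log q$, or every $\varphi$ with $\lambda_\varphi\in[q,q^A]$ satisfies
\[
\mu_\varphi(\Psi)=\frac3\pi\mu(\Psi)+O_\Psi\big((A\lambda)^{1/10^{8}}\log\lambda_\varphi\big).
\]
\item Let $M\geq1$ and $\delta>2$. With $O((\log M)^{10^8\delta})$ exceptions, the $\varphi$ with $\lambda_\varphi\leq M$ satisfy
\[
\mu_\varphi(\Psi)=\frac3\pi\mu(\Psi)+O_\Psi\big((\log\lambda_\varphi)^{1-\delta/2}\big).
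\]
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{Thorner} with $10^{8}$ in place of $10^{20}$. Part (2) sharpens an observation of Soundararajan \cite[p.~1477]{SoundWeak}. Two recent developments bear on the theorem. A preprint of OpenAI \cite{OpenAI} (see also \cite{Banks}) proves that $(1-\beta_\chi)\log q\gg1$, which makes part (1) immediate for bounded $\Psi$. Also, Huang \cite{Huang}, Thorner \cite{Thorner26}, and Zenz \cite{Zenz} have independently saved a small fixed power of $\log\lambda_\varphi$ for every $\varphi$. Neither development gives the arbitrary powers in part (2), and we use neither.

As in \cite{Thorner}, Theorem \ref{thm:QUE} comes from bounds for $L$-functions. Let $\FF_m$ be the set of unitary cuspidal automorphic representations of $\GL_m$ over $\mathbb{Q}$ whose central character is trivial on the positive reals. Let $\FF_m(Q)$ consist of those whose analytic conductor $C(\pi)$ is at most $Q$. We measure the saving over the convexity bound by
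\[
b(\pi)=\sup_{t\in\mathbb{R}}\frac{|L(\frac12+it,\pi)|}{(3+|t|)^{m/3}C(\pi)^{1/4}}.
\]

\begin{theorem}\label{thm:weak}
Let $m\geq2$ and $\kappa=10^5m^3$. Then $b(\pi)\ll_m1$ on $\FF_m$, and the following hold.
\begin{enumerate}
\item If $\chi\pmod q$ is primitive and quadratic and $L(s,\chi)$ has a zero $\beta_\chi\in(0,1)$, then $b(\pi)\ll_m(1-\beta_\chi)^{1/\kappa}$ for every $\pi\in\FF_m$ with $C(\pi)\geq q$.
\item If $Y\geq1$, then $b(\pi)\ll_m1/Y$ for all but $O_m(Y^\kappa)$ of the $\pi\in\FF_m$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{Thorner}. For its first part, note that if $\beta_\chi\geq1-\lambda/\log q$ and $C(\pi)\leq q^A$, then $1-\beta_\chi\leq A\lambda/\log C(\pi)$. For its second part, take $Y=(\log Q)^\delta$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:QUE}]
Put $\pi_0(\varphi)=\Ad\varphi$, and $\pi_k(\varphi)=u_k\boxtimes\Ad\varphi$ for $k\geq1$. By Lemma \ref{lem:lifts}, these lie in $\FF_3$ and $\FF_6$ respectively, except that $\pi_k(\varphi)=\varphi\boxplus\Sym^3\varphi$ when $u_k=\varphi$. Let $b_k=1$ in that case, and $b_k=b(\pi_k(\varphi))$ otherwise. In all cases $L(\frac12,\pi_k(\varphi))\ll b_kC(\pi_k(\varphi))^{1/4}$ and $b_k\ll1$.

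Let $E_t$ be the Eisenstein series with parameter $\frac12+it$. Watson's formula \cite[Theorem 3]{Watson} and unfolding give
\[
|\langle u_k,|\varphi|^2\rangle|^2\ll G(t_k)^2\frac{|L(\frac12,u_k)L(\frac12,\pi_k(\varphi))|}{L(1,\Ad u_k)L(1,\Ad\varphi)^2},\qquad
\langle E_t,|\varphi|^2\rangle\ll G(t)\frac{|\zeta(\frac12+it)L(\frac12+it,\Ad\varphi)|}{|\zeta(1+2it)|L(1,\Ad\varphi)},
\]
where, by Stirling's formula,
\[
G(t)=\Big|\frac{\Gamma(\frac14+\frac{it}2)^2\prod_{\pm}\Gamma(\frac14+\frac{it}2\pm it_\varphi)}{\Gamma(\frac12+it_\varphi)^2\Gamma(\frac12+it)}\Big|\ll(3+|t|)^{-1/2}\prod_\pm(3+|t\pm2t_\varphi|)^{-1/4}.
\]
In particular, $G(t_k)^2\ll(C(u_k)C(\pi_k(\varphi)))^{-1/4}$ and $G(t)\ll((3+|t|)\lambda_\varphi)^{-1/4}$. We have $L(1,\Ad\varphi)^{-1}\ll\log\lambda_\varphi$ for every $\varphi$ by \cite[Appendix]{HL}, and classically $\zeta(\frac12+it)/\zeta(1+2it)\ll(3+|t|)^{1/2}$. Hence
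\[
\langle u_k,|\varphi|^2\rangle\ll(b_k\log\lambda_k)^{1/2}\log\lambda_\varphi,\qquad
\langle E_t,|\varphi|^2\rangle\ll b_0(3+|t|)^{5/4}\log\lambda_\varphi.
\]
Expand $\langle\Psi,|\varphi|^2\rangle$ spectrally \cite[Theorem 15.5]{IK} and apply Cauchy--Schwarz. Since $\sum_kk^{1/2}\lambda_k^{-2}\log\lambda_k$ and $\int(3+|t|)^{5/2}(\frac14+t^2)^{-2}dt$ converge, we obtain
\begin{equation}\label{eq:spectral}
\mu_\varphi(\Psi)-\frac3\pi\mu(\Psi)\ll\|\Delta\Psi\|_2(\log\lambda_\varphi)\sup_{k\geq0}\Big(\frac{b_k}{\sqrt{k+1}}\Big)^{1/2}.
\end{equation}

For part (1), suppose that there is a zero $\beta_\chi\geq1-\lambda/\log q$. Then $q^{-1}\ll1-\beta_\chi\leq\lambda<1$ by \eqref{eq:crude}. Since $C(\pi_k(\varphi))\geq\lambda_\varphi\geq q$, Theorem \ref{thm:weak}(1) gives $b_k\ll\lambda^{1/(216\cdot10^5)}$ unless $u_k=\varphi$. If $u_k=\varphi$, then $k\gg q\gg1/\lambda$. So the supremum in \eqref{eq:spectral} is $O(\lambda^{1/10^8})$.

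For part (2), we may assume that $M\geq3$. Put $Y=(\log M)^\delta$. For each $0\leq k\leq Y^2$, discard the $\varphi$ for which $\varphi=u_k$ or $\pi_k(\varphi)$ is an exception in Theorem \ref{thm:weak}(2). The maps $\varphi\mapsto\pi_k(\varphi)$ are injective by Lemma \ref{lem:lifts}, so we discard $O(Y^{2+216\cdot10^5})$ forms. For the others, the supremum in \eqref{eq:spectral} is $O(Y^{-1/2})$.
\end{proof}

The main work lies in counting zeros. Let $N_\pi(\sigma,T)$ be the number of zeros $\rho=\beta+i\gamma$ of $L(s,\pi)$, with multiplicity, such that $\beta\geq\sigma$ and $|\gamma|\leq T$.

\begin{theorem}\label{thm:LFZDE}
Let $m\geq2$, $Q,T\geq3$, and $0\leq\sigma\leq1$. Let $\chi\pmod q$ be a primitive quadratic character, and let $\beta_\chi$ be either $0$ or a zero of $L(s,\chi)$ in $(0,1)$. Then
\[
\sum_{\pi\in\FF_m(Q)}N_\pi(\sigma,T)\ll_m\min\{1,(1-\beta_\chi)\log(qQT)\}\,(qQT)^{420m^3(1-\sigma)}.
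\]
\end{theorem}

With $10^7m^4$ in place of $420m^3$, this is \cite[Theorem 1.3]{Thorner}, and the case $q=3$, $\beta_\chi=0$ is the estimate of Thorner and Zaman \cite[Theorem 1.2]{TZ}. The proof in \cite{Thorner} follows Bombieri's treatment of Dirichlet $L$-functions \cite{Bombieri}. It uses the S\'os--Tur\'an power sum theorem, Gallagher's mean value lemma, the large sieve of \cite{TZ} with Selberg sieve weights, a lemma of Bombieri on the primes with $\chi(p)=1$, and a Page-type theorem for $\GL_m$. Appealing to \cite{OpenAI} would remove only the last two of these. The estimate of Humphries and Thorner \cite{HTzeros} loses a factor $Q^\varepsilon$, which is too much for Theorem \ref{thm:QUE}(2).

We use none of these five tools. Instead, we replace each $L$-function by $L(s)/L(s+h)$, where $h$ is a constant multiple of $1-\sigma$. A point $s$ with $\re s\geq1-h/2$ is at least as close to every zero as $s+h$ is. This bounds the quotient by the conductor to the power $h/2$, with no loss of logarithms and no appeal to the Ramanujan conjecture. The example
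\[
\frac{\zeta(s)}{\zeta(s+h)}=\sum_{n=1}^\infty\frac1{n^s}\prod_{p\mid n}(1-p^{-h})
\]
shows why no sieve is needed: the coefficients already suppress integers with small prime factors. Theorem \ref{thm:LFZDE} then takes three contour shifts and one application of Cauchy--Schwarz. The zero $\beta_\chi$ enters only by nearly cancelling a pole.

Several ingredients are old. The inequality behind the bound for the quotient is classical, and such quotients were studied by Suzuki \cite{Suzuki} in connection with zero-free half-planes. Detecting zeros with a mollifier and then applying Cauchy--Schwarz is the Hal\'asz--Montgomery method \cite{Montgomery}. It was made log-free by means of Selberg's pseudocharacters; see Jutila \cite{Jutila} and, for $\GL_m$, Kowalski and Michel \cite{KM}. Rankin--Selberg $L$-functions supply orthogonality as in Duke and Kowalski \cite{DK}, and our expansion \eqref{eq:E} is a concrete form of the positive semi-definiteness used in \cite{LP,PT}. Pairing $\pi$ with $\pi\otimes\chi$ follows \cite{Bombieri,Thorner}. What appears to be new is the use of the quotient to obtain both the log-free estimate and the repulsion.

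Finally, Theorem \ref{thm:weak} follows from Theorem \ref{thm:LFZDE} by the method of Soundararajan and Thorner \cite{ST}, which builds on Heath-Brown \cite{HB}. We include a short proof of the form of their inequality that we need.

\section{Properties of $L$-functions}

From now on $m\geq2$, and implied constants may depend on $m$.

\subsection{Standard and Rankin--Selberg $L$-functions}

The facts in this subsection are standard; see \cite[Chapter 5]{IK}, \cite{ST}, and \cite[Section 3]{HTvariants}. Let $\pi,\pi'\in\FF_m$, let $\chi\pmod q$ be primitive and quadratic, and let $L(s)$ be one of
\begin{equation}\label{eq:list}
\zeta(s),\qquad L(s,\chi),\qquad L(s,\pi),\qquad L(s,\pi\otimes\chi),\qquad L(s,\pi\times\widetilde\pi').
\end{equation}
It has a degree $d\leq m^2$, an arithmetic conductor $q_L$, and local factors
\[
L(s)=\prod_p\prod_{j=1}^d\Big(1-\frac{\alpha_j(p)}{p^s}\Big)^{-1},\qquad
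L_\infty(s)=q_L^{s/2}\prod_{j=1}^d\pi^{-s/2}\Gamma\Big(\frac{s+\mu_j}2\Big).
\]
Put $a(p^l)=\sum_j\alpha_j(p)^l$. The series $\log L(s)=\sum_{p,l}a(p^l)/(lp^{ls})$ converges absolutely for $\re s>1$. We write $a_\pi$ and $q_\pi$ for the data of $L(s,\pi)$. For a prime power $n$, we have $a_{\pi\otimes\chi}(n)=a_\pi(n)\chi(n)$ if $(n,qq_\pi)=1$, and $a_{\pi\times\widetilde\pi'}(n)=a_\pi(n)\overline{a_{\pi'}(n)}$ if $(n,q_\pi q_{\pi'})=1$.

Let $r=1$ for $\zeta(s)$ and $L(s,\pi\times\widetilde\pi)$, and $r=0$ otherwise. The function
\[
\Lambda(s)=(s(s-1))^rL_\infty(s)L(s)
\]
is entire of order one and bounded in vertical strips. It equals $\overline{\Lambda(1-\bar s)}$ times a constant of modulus one, and its zeros $\rho=\beta+i\gamma$ satisfy $0\leq\beta\leq1$. In the Hadamard product $\Lambda(s)=e^{c_0+c_1s}\prod_\rho(1-s/\rho)e^{s/\rho}$ we have $\re c_1=-\sum_\rho\re(1/\rho)$.

The analytic conductor is $C(L,t)=q_L\prod_j(3+|it+\mu_j|)$, and $C(L)=C(L,0)$. It satisfies
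\begin{equation}\label{eq:conductor}
\begin{gathered}
C(L,t+u)\leq C(L,t)(1+|u|)^d,\\
C(\pi\otimes\chi)\ll q^mC(\pi),\qquad C(\pi\times\widetilde\pi')\ll(C(\pi)C(\pi'))^m.
\end{gathered}
\end{equation}
By \cite{LRS,MS}, we have $|\alpha_j(p)|\leq p^\vartheta$ and $\re\mu_j\geq-\vartheta$, with $\vartheta=\frac12-\frac1{m^2+1}$ for $L(s,\pi)$ and $\vartheta=1-\frac2{m^2+1}$ in all cases. Stirling's formula therefore gives
\begin{equation}\label{eq:stirling}
\frac{L_\infty'}{L_\infty}(s)=\frac12\log C(L,\im s)+O(1)
\end{equation}
for $1-m^{-2}\leq\re s\leq3$, and for $\frac12\leq\re s\leq3$ in the case of $L(s,\pi)$.

To dispose of trivial ranges, we use the crude bounds
\begin{equation}\label{eq:crude}
\#\FF_m(Q)\ll Q^{2m+1},\qquad N_\pi(0,T)\ll T\log(C(\pi)T),\qquad1-\beta_\chi\gg q^{-1}
\end{equation}
for $Q,T\geq3$. See \cite[Theorem A.1]{BTZ}, \cite[Theorem 5.8]{IK}, and \cite[Chapter 14]{Davenport}.

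\subsection{Quotients of $L$-functions}

Let $h>0$ and $\re s\geq1-h/2$. Every zero satisfies $|s-\rho|\leq|s+h-\rho|$, because $\beta\leq1$. The Hadamard product thus gives
\begin{equation}\label{eq:hadamard}
\Big|\frac{\Lambda(s)}{\Lambda(s+h)}\Big|=\prod_\rho\Big|\frac{s-\rho}{s+h-\rho}\Big|\leq1.
\end{equation}
For an integer $D\geq1$, let $L_D(s)$ be $L(s)$ with the Euler factors at $p\mid D$ removed.

\begin{lemma}\label{lem:quotient}
If $0<h\leq m^{-2}$ and $1-h/2\leq\re s\leq2$, then
\[
\frac{L_D(s)}{L_D(s+h)}\ll\big(D^dC(L,\im s)\big)^{h/2}\,\Big|\frac{s+h-1}{s-1}\Big|^r\,\Big|\frac{\Lambda(s)}{\Lambda(s+h)}\Big|.
\]
\end{lemma}

\begin{proof}
Integrating \eqref{eq:stirling} gives $L_\infty(s+h)/L_\infty(s)\ll C(L,\im s)^{h/2}$, which proves the case $D=1$. Removing a prime $p$ multiplies the quotient by $d$ factors $(1-z)/(1-xz)$, where $z=\alpha_j(p)p^{-s}$ and $x=p^{-h}$. Since $|\alpha_j(p)|\leq p$, we have $x|z|^2\leq1$, and so
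\[
|1-xz|^2-x|1-z|^2=(1-x)(1-x|z|^2)\geq0.
\]
Each factor therefore has modulus at most $p^{h/2}$.
\end{proof}

\subsection{Lifts of Hecke--Maa{\ss} newforms}

The next lemma is needed only to pass from Theorem \ref{thm:weak} to Theorem \ref{thm:QUE}. We identify a newform with its automorphic representation.

\begin{lemma}\label{lem:lifts}
We have $\Ad\varphi=\Sym^2\varphi\in\FF_3$ and $\Sym^3\varphi\in\FF_4$. If $u_k\neq\varphi$, then $u_k\boxtimes\Ad\varphi\in\FF_6$. For fixed $k$, each of $\Ad\varphi$ and $u_k\boxtimes\Ad\varphi$ determines $\varphi$.
\end{lemma}

\begin{proof}
For $2\leq j\leq4$, the lift $\Sym^j\varphi$ is automorphic, and it is cuspidal unless a lower symmetric power has a nontrivial self-twist \cite{GJ,Kim,KS1,KS2}. The product $u_k\boxtimes\Ad\varphi$ is automorphic \cite{KS1}. If $u_k$ has no nontrivial self-twist, then the product is cuspidal unless $\Ad\varphi$ is a twist of $\Ad u_k$ \cite{RW}. Also, $\Ad\varphi$ determines $\varphi$ up to twist \cite[Theorem 4.1.2]{Ramakrishnan}. All representations here have level one and trivial central character. Any character twisting one into another therefore has finite order and conductor one, and is trivial. This proves everything except that $u_k\boxtimes\Ad\varphi$ determines $\Ad\varphi$.

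Let $v^{\pm1}$ and $z^{\pm1}$ be the Satake parameters of $u_k$ and $\varphi$ at $p$. The first two power sums of the parameters of $u_k\boxtimes\Ad\varphi$ are
\[
(v+v^{-1})(z^2+1+z^{-2})\qquad\text{and}\qquad(v^2+v^{-2})(z^4+1+z^{-4}).
\]
As $v+v^{-1}$ and $v^2+v^{-2}$ cannot both vanish, these determine $z^4+z^{-4}$, and hence $\{z^4,z^{-4}\}$. So if $u_k\boxtimes\Ad\varphi=u_k\boxtimes\Ad\varphi'$, then $\Sym^4\varphi\boxplus\Ad\varphi'$ and $\Sym^4\varphi'\boxplus\Ad\varphi$ have the same Satake parameters. By \cite{JS} they have the same cuspidal constituents, and $\Ad\varphi=\Ad\varphi'$.
\end{proof}

\section{Proof of Theorem \ref{thm:LFZDE}}

Write $R=qQT$ and $\nu=\min\{1,(1-\beta_\chi)\log R\}$. By \eqref{eq:crude}, the sum in the theorem is $O(\nu R^{3m})$, which suffices if $1-\sigma>1/(120m^2)$. Otherwise, put
\[
\eta=\max\Big\{1-\sigma,\frac1{120m^2\log R}\Big\},\quad h=30\eta,\quad B=R^{2m^2h},\quad X=KB,\quad y=X^{1/\eta}.
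\]
Note that $h\leq1/(4m^2)$. Here $K\geq2$ is sufficiently large in terms of $m$, and implied constants do not depend on $K$.

Let $(\pi_j,\rho_j)$, $1\leq j\leq N$, list with multiplicity the pairs such that $\pi_j\in\FF_m(Q)$ and $\rho_j=\beta_j+i\gamma_j$ is a zero of $L(s,\pi_j)$ with $\beta_j\geq1-\eta$ and $|\gamma_j|\leq T$. Since $B^{14}=R^{840m^2\eta}\ll R^{420m^3(1-\sigma)}$, it is enough to prove that
\begin{equation}\label{eq:goal}
N\ll\nu K^8B^{14}.
\end{equation}

\subsection{Dirichlet series for the quotients}

Put $\omega(p^l)=(1-p^{-lh})/l$, which is positive. Let $\nn=(n_1,\dots,n_k)$ run over all ordered tuples of prime powers, including the empty tuple. For a function $f$ on prime powers, write
\[
|\nn|=n_1\cdots n_k,\qquad f(\nn)=f(n_1)\cdots f(n_k),\qquad\Omega(\nn)=\frac{\omega(n_1)\cdots\omega(n_k)}{k!}.
\]
The power series of the exponential gives
\begin{equation}\label{eq:E}
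E(s,f):=\exp\Big(\sum_{n=p^l}\frac{\omega(n)f(n)}{n^s}\Big)=\sum_\nn\frac{\Omega(\nn)f(\nn)}{|\nn|^s}
\end{equation}
whenever the inner sum converges absolutely. Note that $E(s,f+f')=E(s,f)E(s,f')$.

Let $f_\pi(n)=a_\pi(n)$ if $(n,qq_\pi)=1$, and $f_\pi(n)=0$ otherwise. If $\pi,\pi'\in\FF_m(Q)$ and $f$ is one of $1$, $\chi$, $f_\pi$, $f_\pi\chi$, $f_\pi\overline{f_{\pi'}}$, then $E(s,f)=L_D(s)/L_D(s+h)$ for the corresponding $L$-function in \eqref{eq:list} and some $D\leq qQ^2$. By \eqref{eq:conductor}, \eqref{eq:hadamard}, and Lemma \ref{lem:quotient},
\begin{equation}\label{eq:Ebound}
E(s,f)\ll B\Big(1+\frac{|\im s|}T\Big)^{1/8}\Big|\frac{s+h-1}{s-1}\Big|^r\qquad(1-15\eta\leq\re s\leq2).
\end{equation}
Since $2|f_\pi|\leq1+|f_\pi|^2$, it follows that
\begin{equation}\label{eq:absolute}
E(1+\eta,2|f_\pi|)\leq E(1+\eta,1)E(1+\eta,|f_\pi|^2)\ll B^2.
\end{equation}

These bounds limit the clustering of the zeros of $L(s,\pi)$. Let $s=1+h+it$ with $|t|\leq T$. Then $|s+h-\rho|^2\geq|s-\rho|^2+h^2$, so \eqref{eq:hadamard}, Lemma \ref{lem:quotient}, and \eqref{eq:absolute} give
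\begin{equation}\label{eq:cluster}
\sum_\rho\frac{h^2}{|1+h+it-\rho|^2}\leq\prod_\rho\Big|\frac{s+h-\rho}{s-\rho}\Big|^2\ll\frac{B^2}{|E(s,f_\pi)|^2}\leq B^2E(1+\eta,2|f_\pi|)\ll B^4.
\end{equation}

We truncate Dirichlet series with the weight
\[
V_x(n)=\max\{0,1-(n/x)^h\}=\frac1{2\pi i}\int_{(1)}\Big(\frac xn\Big)^s\frac{h\,ds}{s(s+h)}.
\]
Suppose that $F(s)=\sum c(n)n^{-s}$ converges absolutely on $\re s=1$ and is meromorphic for $\re s\geq-10\eta=-h/3$. Suppose also that $F(s)\ll H(1+|s|)^{1/2}$ on the boundary of this half-plane and for all large $|s|$ in it. Moving the contour to the boundary gives
\begin{equation}\label{eq:perron}
\sum_nc(n)V_x(n)=\sum_{\re s>-10\eta}\operatorname{Res}\Big(F(s)\frac{hx^s}{s(s+h)}\Big)+O(Hx^{-10\eta}),
\end{equation}
because $\int_{\mathbb{R}}h(1+|t|)^{1/2}(h^2+t^2)^{-1}dt\ll1$ uniformly in $h$.

\subsection{Detecting a zero}

Define
\[
w(\nn)=\Omega(\nn)\big(V_{y^2}(|\nn|)-V_y(|\nn|)\big)\geq0,\qquad
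\theta(\nn)=\sum_{\substack{0\leq l\leq k\\ n_1\cdots n_l\leq y}}(-1)^l\binom kl.
\]
Then $|\theta(\nn)|\leq2^k$. Moreover, $\theta=1$ on the empty tuple, and $\theta(\nn)=0$ if $1<|\nn|\leq y$. Let $g(n)=1+\chi(n)$ on prime powers, so that $0\leq g(n)\leq2$.

\begin{lemma}\label{lem:detect}
If $(\pi,\rho)$ is one of the pairs $(\pi_j,\rho_j)$, then
\[
\re\sum_\nn\frac{w(\nn)\theta(\nn)g(\nn)f_\pi(\nn)}{|\nn|^\rho}\leq-\frac12.
\]
\end{lemma}

\begin{proof}
Let $P(s)=\sum_{|\nn|\leq y}(-1)^k\Omega(\nn)g(\nn)f_\pi(\nn)|\nn|^{-s}$, a truncation of $1/E(s,gf_\pi)$. Since $\Omega(n_1,\dots,n_l)\Omega(n_{l+1},\dots,n_k)=\binom kl\Omega(\nn)$, concatenating tuples gives
\[
F(s):=P(\rho+s)E(\rho+s,f_\pi)E(\rho+s,f_\pi\chi)=\sum_\nn\frac{\Omega(\nn)\theta(\nn)g(\nn)f_\pi(\nn)}{|\nn|^{\rho+s}}
\]
for $\re s>\eta$. The function $F$ is holomorphic for $\re s\geq-10\eta$, and $F(0)=0$ because $L(\rho,\pi)=0$. In this half-plane $|P(\rho+s)|\leq y^{12\eta}E(1+\eta,2|f_\pi|)$, so \eqref{eq:Ebound} and \eqref{eq:absolute} allow us to take $H=B^4X^{12}$ in \eqref{eq:perron}. There are no residues, so the sum weighted by $V_{y^2}$ is $O(B^4X^{-8})=O(K^{-8})$. In the sum weighted by $V_y$, only the empty tuple survives, and it contributes $1-X^{-30}$. Subtracting proves the lemma.
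\end{proof}

\subsection{Counting the zeros}

Sum Lemma \ref{lem:detect} over $j$ and apply Cauchy--Schwarz. Since $\theta(\nn)^2g(\nn)^2\leq8^kg(\nn)$, we obtain
\begin{equation}\label{eq:CS}
\frac{N^2}4\leq US,\qquad U=\sum_\nn\frac{w(\nn)8^kg(\nn)}{|\nn|},\qquad S=\sum_\nn w(\nn)\Big|\sum_{j=1}^N\frac{f_{\pi_j}(\nn)}{|\nn|^{\rho_j-1/2}}\Big|^2.
\end{equation}
We estimate both sums by applying \eqref{eq:perron} with $x=y^2$ and $x=y$ and subtracting. The error term is then $O(HX^{-10})$, and the kernel is
\begin{equation}\label{eq:W}
W(s)=\frac{h(y^{2s}-y^s)}{s(s+h)}\ll\frac{hX^4}{|s+h|^2}\qquad(\re s\leq2\eta).
\end{equation}
This bound is clear for $|s|\geq\eta$. As $W$ has no pole at $0$, it extends to $|s|<\eta$ by the maximum principle.

To estimate $S$, expand the square. The pair $(j,j')$ leads to
\[
F(s)=E(s+\rho_j+\overline{\rho_{j'}}-1,f_{\pi_j}\overline{f_{\pi_{j'}}}).
\]
On $\re s=-10\eta$, the argument has real part in $[1-12\eta,1-10\eta]$, so we may take $H=B$ by \eqref{eq:Ebound}. There is a pole only if $\pi_j=\pi_{j'}$. It is simple, lies at $s=2-\rho_j-\overline{\rho_{j'}}$, and has residue $O(hB)$, again by \eqref{eq:Ebound}. At this point $0\leq\re s\leq2\eta$ and $|s+h|\geq|1+h+i\gamma_j-\rho_{j'}|$. By \eqref{eq:W} and \eqref{eq:cluster}, the poles contribute $O(B^5X^4)$ for each $j$. Hence
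\begin{equation}\label{eq:S}
S\ll B^5(NX^4+N^2X^{-10}).
\end{equation}

To estimate $U$, take
\[
F(s)=E(1+s,8g)=\Big(\frac{\zeta(1+s)L(1+s,\chi)}{\zeta(1+s+h)L(1+s+h,\chi)}\Big)^8.
\]
For $-10\eta\leq\re s\leq1$ and $|s|\geq\eta$, Lemma \ref{lem:quotient} gives $F(s)\ll q^{4h}(1+|s|)^{8h}\leq B(1+|s|)^{1/2}$. The only pole is at $0$. Integrating over the circle $|s|=\eta$ shows that the residue of $FW$ there is $O(BX^4)$. Now suppose that $\varepsilon=1-\beta_\chi$ is at most $\eta/2$. Then $F(s)(s/(s+\varepsilon))^8$ is holomorphic for $|s|\leq\eta$. The integral over the circle is therefore unchanged if we multiply the integrand by
\[
1-\Big(\frac s{s+\varepsilon}\Big)^8\ll\frac\varepsilon\eta.
\]
Since $\min\{1,\varepsilon/\eta\}\ll\nu$, we conclude in all cases that
\begin{equation}\label{eq:U}
U\ll B(\nu X^4+X^{-10}).
\end{equation}

Insert \eqref{eq:S} and \eqref{eq:U} into \eqref{eq:CS}. As $\nu\leq1$ and $N\leq N^2$, we find that
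\[
N^2\ll B^6(\nu NX^8+N^2X^{-6})=\nu K^8B^{14}N+K^{-6}N^2.
\]
For large $K$, the last term can be absorbed into the left side. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:LFZDE}. \qed

\section{Proof of Theorem \ref{thm:weak}}

The following variant of \cite[Theorem 1.1]{ST} converts a zero count into a bound for $b(\pi)$.

\begin{lemma}\label{lem:jensen}
There is a constant $c_m>0$ such that if $\pi\in\FF_m(Q)$ and $0\leq\alpha\leq\frac12$, then
\[
b(\pi)\leq c_mC(\pi)^{-\alpha/30}\exp\big(\alpha N_\pi(1-\alpha,2Q)\big).
\]
\end{lemma}

\begin{proof}
Take $L(s)=L(s,\pi)$, $s_0=\frac12+it$, and $\ell=\log C(\pi,t)$. We first claim that
\begin{equation}\label{eq:jensen}
\log|\Lambda(s_0)|+\sum_\rho x_\rho\leq\int_{\mathbb{R}}\frac{\log|\Lambda(1+it+iu)|}{\cosh\pi u}\,du,\qquad x_\rho=\frac{\sin\pi\beta}{\cosh\pi(\gamma-t)}.
\end{equation}
For $0<\beta<1$, the function $\sin(\frac\pi2(s-\rho))/\sin(\frac\pi2(s+\bar\rho))$ has modulus one on the edges of the strip $0\leq\re s\leq1$, and $\rho$ is its only zero in the strip. At $s_0$, its modulus is $((1-x_\rho)/(1+x_\rho))^{1/2}\leq e^{-x_\rho}$. Dividing $\Lambda$ by finitely many of these functions leaves a bounded holomorphic function on the strip. The logarithm of its modulus at $s_0$ is at most the Poisson integral of its boundary values, with density $1/(2\cosh\pi u)$ on each edge. The two edges contribute equally by the functional equation. Exhausting the zeros gives \eqref{eq:jensen}.

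By \eqref{eq:hadamard}, we may replace $1+it+iu$ in \eqref{eq:jensen} by $s_1=1+\ell^{-1}+it+iu$. Integrating \eqref{eq:stirling} horizontally and then vertically gives $\log|L_\infty(s_1)/L_\infty(s_0)|=\ell/4+O(1+|u|)$. We integrate the series for $\log L(s_1)$ term by term, using
\[
\int_{\mathbb{R}}\frac{n^{-iu}}{\cosh\pi u}\,du=\frac2{n^{1/2}+n^{-1/2}}.
\]
Its contribution is at most $2\sum_{p,l}|a_\pi(p^l)|p^{-3l/2}\ll1$. Thus
\begin{equation}\label{eq:convex}
\log|L(s_0)|\leq\frac\ell4-\sum_\rho x_\rho+O(1).
\end{equation}

Next, there are many zeros near $s_0$. By \eqref{eq:conductor}, \eqref{eq:stirling}, and the functional equation, $\Lambda'/\Lambda(s)=\pm\ell/2+O(|s-s_0|)$ on the lines $\re s=\frac12\pm\frac32$. The residue theorem gives
\[
\sum_\rho e^{(\rho-s_0)^2}=\frac1{2\pi i}\Big(\int_{(2)}-\int_{(-1)}\Big)\frac{\Lambda'}\Lambda(s)e^{(s-s_0)^2}ds=\frac\ell{2\sqrt\pi}+O(1).
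\]
Since $2\sqrt\pi\,e^{1/4}<5$, it follows that $\sum_\rho e^{-(\gamma-t)^2}\geq\ell/5-O(1)$. If $\alpha\leq\beta\leq1-\alpha$, then $x_\rho\geq\frac\alpha6e^{-(\gamma-t)^2}$, because $\sin\pi\beta\geq2\alpha$ and $\cosh\pi u\leq e^{u^2+\pi^2/4}\leq12e^{u^2}$. The zeros are symmetric about the critical line, so \eqref{eq:convex} yields
\[
L(s_0)\ll C(\pi)^{1/4-\alpha/30}(3+|t|)^{m/4}\exp\Big(\frac\alpha3\sum_{\beta\geq1-\alpha}e^{-(\gamma-t)^2}\Big).
\]
If $|t|\leq Q$, the last sum is at most $N_\pi(1-\alpha,2Q)+O(1)$ by \eqref{eq:crude}. If $|t|>Q$, we use the same bound with $0$ in place of $\alpha$, and note that $(3+|t|)^{m/4}\leq(3+|t|)^{m/3}C(\pi)^{-\alpha/30}$.
\end{proof}

The case $\alpha=0$ shows that $b(\pi)\ll1$. Let $\chi\pmod q$ and $\beta_\chi$ be as in Theorem \ref{thm:LFZDE}. We claim that if $Y\geq1$ and $Q\geq q$, then
\begin{equation}\label{eq:count}
\#\Big\{\pi\in\FF_m\colon\sqrt Q<C(\pi)\leq Q,\ b(\pi)>\frac{ec_m}Y\Big\}\ll\min\Big\{\frac1{\log Q},1-\beta_\chi\Big\}Y^\kappa.
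\end{equation}
Put $\alpha=60\log Y/\log Q$. If $\alpha>\frac12$, then $Y^\kappa>Q^{800m^3}$, and \eqref{eq:count} follows from \eqref{eq:crude}. Otherwise, each $\pi$ being counted has $C(\pi)^{-\alpha/30}\leq1/Y$, so Lemma \ref{lem:jensen} forces $\alpha N_\pi(1-\alpha,2Q)>1$. By Theorem \ref{thm:LFZDE}, the number of such $\pi$ is
\[
\ll\alpha\min\{1,(1-\beta_\chi)\log Q\}\,Q^{1260m^3\alpha}\ll\min\Big\{\frac1{\log Q},1-\beta_\chi\Big\}Y^{75600m^3}\log Y,
\]
which proves \eqref{eq:count}.

For Theorem \ref{thm:weak}(2), take $q=3$ and $\beta_\chi=0$, and sum \eqref{eq:count} over $Q=3^{2^j}$ with $j\geq0$. For Theorem \ref{thm:weak}(1), take $Q=C(\pi)$ and $Y=c(1-\beta_\chi)^{-1/\kappa}$, where $c>0$ is small in terms of $m$. If $Y\geq1$, then the set in \eqref{eq:count} is empty, so $b(\pi)\leq ec_m/Y$. If $Y<1$, then $b(\pi)\ll1<1/Y$. In both cases $b(\pi)\ll(1-\beta_\chi)^{1/\kappa}$. \qed

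\end{document}
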